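\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\widehat{\mathbb C}}
\newcommand{\V}{\mathbb V}
\newcommand{\Vi}{\mathcal V_\infty}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Polynomial variance functions of arbitrary degree]
{Cauchy-Stieltjes families with polynomial variance functions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

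\begin{abstract}
We determine all polynomial variance functions of Cauchy-Stieltjes kernel families
generated by compactly supported centered measures. Those of degree at most $n$ are
parametrized by the polynomials of degree less than $n$ that are nondecreasing on
$[-1,1]$. In degree five this leads to explicit formulas. We also extend to degree $n$
the inequality $27c^2\le b^3$ known from the cubic case: the best constant in the
bound for the leading coefficient is asymptotic to $(2\sqrt2/e)^n/(2n)$.

Equivalently, the results describe the probability measures with finitely many
non-zero free cumulants.
\end{abstract}

\maketitle

\section{Introduction and main results}

Cauchy-Stieltjes kernel (CSK) families, introduced by Bryc \cite{Bryc}, are analogues
of exponential families in which $e^{\theta x}$ is replaced by $1/(1-\theta x)$.
We work in the setting of Bryc, Fakhfakh and M{\l}otkowski \cite{BFM}.

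\begin{definition}
Let $\nu$ be a compactly supported probability measure with mean $0$ and variance $1$.
Its \emph{variance function} is the unique function $\V$, analytic near $0$ with
$\V(0)=1$, for which
\[
Q_m(dx)=\frac{\V(m)}{\V(m)+m(m-x)}\,\nu(dx)
\]
is a probability measure for all small real $m$. The measures $Q_m$ form the
\emph{CSK family} generated by $\nu$.
\end{definition}

The measure $Q_m$ has mean $m$ and variance $\V(m)$. We write $\mathcal V$ for the set
of all variance functions, and $\Vi$ for the set of $\V$ such that
$\V(\lambda m)\in\mathcal V$ for all real $\lambda$. By \cite[Corollary 1.1]{BFM},
\begin{equation}\label{shift}
\V(m)\in\mathcal V\iff \V(m)+m^2\in\Vi ,
\end{equation}
so it is enough to describe $\Vi$. By \cite[Proposition 2.2]{BFM}, a real polynomial
\begin{equation}\label{V}
\V(m)=1+a_1m+\dots+a_nm^n
\end{equation}
is in $\Vi$ exactly when $a_1,\dots,a_n,0,0,\dots$ are the free cumulants of a
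compactly supported probability measure.

Quadratic variance functions were found in \cite{Bryc}. The cubic case is
\cite[Theorem 1.2]{BFM}:
\begin{equation}\label{cubic}
1+am+bm^2+cm^3\in\Vi\iff 27c^2\le b^3 .
\end{equation}
In the language of free cumulants, Chistyakov and G\"otze \cite{CG} solved the quartic
case explicitly. They also gave a criterion valid in every degree, in terms of the
topology of a plane domain attached to $\V$; we use a version of it in
Lemma~\ref{L:arc}. That criterion tests a given polynomial, but it does not list the
polynomials which pass the test. Examples of higher degree come from sufficient
conditions: small perturbations of $1+m^2$ \cite{BV}, products of linear factors
\cite[Proposition 2.3]{BFM}, and reality of all critical values of $m/\V(m)$
\cite{Ml}.

Our first result produces every polynomial variance function exactly once. Let
$\Vi^n$ be the set of polynomials \eqref{V} in $\Vi$. Let $\mathcal M_n$ be the convex
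cone of real polynomials of degree at most $n-1$ that are nondecreasing on $[-1,1]$.
We regard both as subsets of $\RR^n$.

\begin{theorem}\label{T:class}
Let $n\ge2$.
\begin{enumerate}
\item For each non-constant $p\in\mathcal M_n$ there are a unique $a\in\RR$ and an
a.e.\ unique real function $\beta$, with $\sqrt{1-u^2}\,\beta(u)$ bounded and
$\int_{-1}^1\beta(u)\,du=0$, such that
\begin{equation}\label{inteq}
\int_{-1}^1\log\bigl|(s-u)(p(s)-p(u))\bigr|\,\beta(u)\,du=a-p(s),\qquad -1<s<1 .
\end{equation}
Put $f(s)=-\int_{-1}^1\log(1-u/s)\,\beta(u)\,du$. There is a unique polynomial $\V_p$
such that
\begin{equation}\label{Vp}
f(s)\,\V_p\bigl(1/f(s)\bigr)=p(s)\quad\text{for large }s,
\end{equation}
and $\deg\V_p=\deg p+1$.
\item Put $\V_p(m)=1+am$ when $p\equiv a$. Then $p\mapsto\V_p$ is a homeomorphism of
$\mathcal M_n$ onto $\Vi^n$. Hence the polynomials of degree at most $n$ in
$\mathcal V$ are exactly $\V_p(m)-m^2$, $p\in\mathcal M_n$.
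\item $\V_p$ is a boundary point of $\Vi^n$ if and only if $p'$ vanishes somewhere in
$[-1,1]$.
\item For non-constant $p$, the finite critical values of $\V_p(m)/m$, counted with
multiplicity, are those of $p$ together with $p(-1)$ and $p(1)$.
\end{enumerate}
\end{theorem}

Equation \eqref{inteq} is linear, and \eqref{Vp} is a triangular linear system for the
coefficients of $\V_p$. For instance, $p(s)=2s$ gives $\beta(u)=u/(\pi\sqrt{1-u^2})$,
$f(s)=s-\sqrt{s^2-1}$ and $\V_p(m)=1+m^2$. We prove Theorem~\ref{T:class} in
Section~\ref{S:class} by conformal welding. A model for the argument is the
correspondence between lemniscates and Blaschke products due to Ebenfelt, Khavinson and
Shapiro \cite{EKS}.

Next we make the answer explicit in degree five. Let $\Delta$ be the compact region of
the $(r,q)$-plane bounded by the segment $q=r-3$, $\frac32\le r\le4$, the parabolic arc
$q=2r(1-r)$, $\frac23\le r\le\frac32$, and the arc of the ellipse
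\begin{equation}\label{ellipse}
6q^2-4rq+r^2+2q-2r=0
\end{equation}
that joins $(\frac23,\frac49)$ to $(4,1)$ within $q>0$.

\begin{theorem}\label{T:five}
A polynomial of degree at most five is in $\Vi$ (respectively, in $\mathcal V$) if and
only if it equals $W(\lambda m)+am+bm^2$, where $\lambda,a\in\RR$, $b\ge0$
(respectively, $b\ge-1$), and $W$ is of one of two types.
\begin{enumerate}
\item[(A)] For some $(r,q)\in\Delta$,
\begin{multline*}
W(m)=1+(r^2-2r+3-q)m^2+\Bigl(q-(r-1)^2-\frac{rq}2\Bigr)m^3\\
+\frac{r^2-2r+2rq-q}{3}\,m^4-\frac{rq}4\,m^5 .
\end{multline*}
\item[(B)] $W(m)=(1-2tm+m^2)^2(1+cm)$, where $-1<t<1$, $c\in\RR$, and all zeros of
$z^3+2tz^2+(4tc-3)z-4c$ are real.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{S:five}. Our last theorem extends the inequality in
\eqref{cubic} to degree $n$.

\begin{theorem}\label{T:sharp}
For $n\ge3$ there are constants $C_n^\pm>0$ such that $\Vi^n$ contains a polynomial
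with prescribed $a_2\ge0$ and $a_n$ if and only if
\[
-C_n^-a_2^{n/2}\le a_n\le C_n^+a_2^{n/2}.
\]
For both signs,
\begin{equation}\label{asym}
C_n^\pm\sim\frac1{2n}\Bigl(\frac{2\sqrt2}{e}\Bigr)^n\qquad\text{as }n\to\infty .
\end{equation}
The same holds in $\mathcal V$ with $a_2+1$ in place of $a_2$.
\end{theorem}

The known values are $C_3^\pm=1/\sqrt{27}$ and, by \cite{CG}, $C_4^+=1/4$ and
$C_4^-=1/12$. Since $2\sqrt2/e=1.04\ldots$, the constants eventually grow
exponentially. The proof is completed in Section~\ref{S:sharp}.

In Section~\ref{S:weld} we attach a curve to each polynomial variance function and
prove the first two theorems. Section~\ref{S:energy} treats the leading coefficient.
Section~\ref{S:more} contains a family of examples, the extension to rational variance
functions, and comments on what remains open.

\section{Variance functions and conformal welding}\label{S:weld}

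\subsection{Notation from free probability}

Let $\HH$ be the open upper half-plane. For a compactly supported probability measure
$\omega$, let $F_\omega$ be the reciprocal of $\int(x-t)^{-1}\omega(dt)$. By the
Nevanlinna representation, these functions are exactly the analytic maps $\HH\to\HH$
that are given near $\infty$ by a real Laurent series $x+O(1)$. For $\V$ as in
\eqref{V} put
\[
g(z)=z\V(1/z)=z+a_1+\frac{a_2}z+\dots+\frac{a_n}{z^{n-1}} .
\]
The description of $\Vi$ by free cumulants says that $\V\in\Vi$ if and only if
\begin{equation}\label{gF}
g(F_\omega(x))=x,\qquad x\in\HH,
\end{equation}
for some $\omega$. This $\omega$ has mean $a_1$ and variance $a_2$. We also use the
following consequence of \cite[Theorem 1.1]{BFM}:
\begin{equation}\label{ops}
\V\in\Vi,\quad \lambda,a\in\RR,\quad b\ge0\quad\Longrightarrow\quad
\V(\lambda m)+am+bm^2\in\Vi .
\end{equation}

\subsection{The curve of a variance function}

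In this subsection $n\ge2$ and $a_n\ne0$. A \emph{separating arc} is a simple arc that
joins a negative number to a positive number and otherwise lies in $\HH$. The
equivalence in the next lemma is essentially the criterion of \cite{CG}, and the
sufficient condition is from \cite{Ml}. Such curves also occur in \cite{SS}.

\begin{lemma}\label{L:arc}
$\V\in\Vi$ if and only if $\Im g\le0$ on some separating arc. This is the case if all
finite critical values of $g$ are real.

If $\V\in\Vi$, then $F=F_\omega$ extends to a continuous injection of $\overline\HH$,
and the support of $\omega$ is an interval $[A,B]$. Its image $\gamma=F([A,B])$ is a
separating arc from $z_-=F(A)<0$ to $z_+=F(B)>0$. Moreover, $F$ maps
$\Sph\setminus[A,B]$ conformally onto the exterior of the Jordan curve $\Gamma$ formed
by $\gamma$ and its mirror image.
\end{lemma}

\begin{proof}
Let $\Omega\subset\HH$ be the component of $g^{-1}(\HH)$ that contains all large
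$z\in\HH$. The map $g:\Omega\to\HH$ is proper. If $\Im g\le0$ on a separating arc, then
$0\notin\overline\Omega$. A large $x$ has one preimage near $\infty$ and all the others
near $0$, so the map has degree one. If all finite critical values are real, the map is
an unbranched covering of $\HH$, and again has degree one. In both cases its inverse is
some $F_\omega$, and \eqref{gF} holds.

Conversely, assume \eqref{gF}. Then $F(x)$ is a root of the monic polynomial
\begin{equation}\label{monic}
z^n+(a_1-x)z^{n-1}+a_2z^{n-2}+\dots+a_n .
\end{equation}
So $F$ extends continuously to $\overline\HH$ and has no zeros there. It is injective
by \eqref{gF}. The open set $\{x\in\RR:\Im F(x)>0\}$ is bounded. It is not empty,
since otherwise $F$ would be entire, and $F$ and $g$ would be linear.

The image of a component of this set, together with its mirror image, closes up to a
Jordan curve on which $g$ is real. By the maximum principle the curve surrounds the pole
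$0$. Two such curves would be nested, and the inner one could not meet $\HH$ in
boundary points of $F(\HH)$, which is connected, unbounded and disjoint from the outer
one. So there is a single component $(A,B)$.

On $(-\infty,A]$ and on $[B,\infty)$ the function $F$ is real and non-zero. This gives
the signs of $z_\pm$ and, by Stieltjes inversion, the support of $\omega$. Finally,
$F(\Sph\setminus[A,B])$ is a domain that contains $\infty$, avoids $\Gamma$ and has its
boundary in $\Gamma$. Hence it is the exterior of $\Gamma$.
\end{proof}

Let $\V\in\Vi$. The curve $\Gamma\subset g^{-1}(\RR)$ is piecewise analytic. Let $D$ be
its interior, and let $f:\Sph\setminus[-1,1]\to D$ be the conformal map with
$f(\infty)=0$ and $\lim_{s\to\infty}sf(s)>0$. It commutes with conjugation and maps the
lower half-plane onto $D\cap\HH$. As $s$ runs through $[-1,1]$, the point $f(s-i0)$
traces $\gamma$ from $z_-$ to $z_+$. Define
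\begin{equation}\label{pdef}
p=g\circ f .
\end{equation}
The boundary values of $p$ on $[-1,1]$ are real, so they agree from both sides. Thus
$p$ is entire, and it is a real polynomial of degree $n-1$. By \eqref{gF} it increases
from $A$ to $B$ on $[-1,1]$, and
\begin{equation}\label{weld}
F(p(s)+i0)=f(s-i0),\qquad -1\le s\le1 .
\end{equation}
We call $p$ the \emph{welding polynomial} of $\V$. For $\lambda>0$ the welding
polynomial of $\V(\lambda m)+am$ is $\lambda p+a$, and that of $\V(-m)$ is $-p(-s)$.

\begin{lemma}\label{L:unique}
Let $F_1$ and $f_1$ be analytic in $\CC\setminus[A,B]$ and $\Sph\setminus[-1,1]$,
commute with conjugation, and extend continuously to each side of the slits. If
$F_1(x)=x+O(1)$ at $\infty$, $f_1(\infty)=0$, and $(F_1,f_1)$ satisfies \eqref{weld},
then $(F_1,f_1)=(F,f)$. In particular, $p$ determines $\V$.
\end{lemma}

\begin{proof}
The function equal to $(F_1-F)\circ F^{-1}$ outside $\Gamma$ and to
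$(f_1-f)\circ f^{-1}$ inside is bounded and continuous across $\Gamma$. By the theorems
of Morera and Liouville it is constant, and it vanishes at $0$.
\end{proof}

\begin{lemma}\label{L:exist}
Every non-constant $p\in\mathcal M_n$ is the welding polynomial of some $\V\in\Vi$ of
degree $\deg p+1$. The zeros of $g'$ are as follows.
\begin{enumerate}
\item If $p'$ vanishes to order $2k\ge0$ at $s_0\in(-1,1)$, then $g'$ vanishes to order
$k$ at the two non-real points $f(s_0\pm i0)$.
\item If $p'$ vanishes to order $k\ge0$ at $\pm1$, then $g'$ vanishes to order $k+1$ at
$z_\pm$.
\item The remaining zeros lie in $D$. They are the images under $f$ of the zeros of
$p'$ outside $[-1,1]$, with the same orders.
\end{enumerate}
Moreover, $\sqrt{1-s^2}\,\frac{d}{ds}f(s-i0)$ is bounded on $(-1,1)$.
\end{lemma}

\begin{proof}
Glue the closed lower half of the $s$-sphere to the closed upper half of the $x$-sphere
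by identifying $s\in[-1,1]$ with $x=p(s)$. The result is a closed disk. Its double $S$
is a sphere with a reflection. It contains copies of $\Sph\setminus p([-1,1])$ and
$\Sph\setminus[-1,1]$, separated by a seam. Define $\Pi:S\to\Sph$ as $x$ on the first
copy and as $p(s)$ on the second. This map is continuous.

At a seam point as in (1), two sectors meet, and $\Pi$ spreads them over adjacent
angles $\pi$ and $(2k+1)\pi$. So a branch of $(\Pi-p(s_0))^{1/(k+1)}$ is a
homeomorphism onto a neighborhood of $0$. At a point as in (2) the angles are $2\pi$
and $2(k+1)\pi$, and the same holds for $(\Pi-p(\pm1))^{1/(k+2)}$. With these charts
$S$ is a Riemann surface and $\Pi$ is meromorphic.

By the uniformization theorem there is a unique conformal map $z:S\to\Sph$ such that
$z/x\to1$ as $x\to\infty$ and $z=0$ at $s=\infty$. By uniqueness it turns the
reflection into conjugation. So $g=\Pi\circ z^{-1}$ is a real rational function with
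$g(z)\sim z$ at $\infty$, whose only other pole is at $0$ and has order $\deg p$. The
upper half of the seam becomes a separating arc on which $g$ is real. By
Lemma~\ref{L:arc}, $\V(m)=mg(1/m)$ is in $\Vi$. The restrictions of $z$ to the two
copies are $F$ and $f$, so $p$ is the welding polynomial of $\V$.

Statements (1)--(3) are read from the charts. Along the seam, the charts are
$|s-s_0|^{(2k+1)/(k+1)}$ and $|s\mp1|^{(k+1)/(k+2)}$, up to factors that are analytic
on each side of the point. The first exponent is at least $1$ and the second is at least
$1/2$. This gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{T:class}}\label{S:class}

For non-constant $p$, let $\V_p$ be the polynomial with welding polynomial $p$. By
Lemmas~\ref{L:unique} and~\ref{L:exist}, $p\mapsto\V_p$ is a bijection of
$\mathcal M_n$ onto $\Vi^n$, and (4) holds.

We check that this is the polynomial described in (1). Put
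$\sigma(s)=\frac1\pi\Im f(s-i0)$ and $\beta=-\sigma'$. Then $\beta$ obeys the required
bound, and $\int\beta=0$ because $\sigma(\pm1)=0$. Cauchy's formula, \eqref{weld} and
integration by parts give
\begin{align*}
f(s)&=\int_{-1}^1\frac{\sigma(u)\,du}{s-u}=-\int_{-1}^1\log(s-u)\,\beta(u)\,du,\\
F(x)&=x-a_1-\int_{-1}^1\frac{\sigma(u)p'(u)\,du}{x-p(u)}
=x-a_1+\int_{-1}^1\log(x-p(u))\,\beta(u)\,du .
\end{align*}
The real part of \eqref{weld} is now \eqref{inteq} with $a=a_1$. Equation \eqref{pdef}
is \eqref{Vp}, which clearly determines $\V_p$.

For uniqueness of $\beta$ we use the following fact \cite[Lemma I.1.8]{ST}. If a
compactly supported real measure $\mu$ has total mass zero and $|\mu|$ has finite
logarithmic energy, then $I(\mu)=-\iint\log|s-u|\,\mu(ds)\mu(du)\ge0$, with equality
only for $\mu=0$. Let $\mu$ have as density the difference of two solutions. Both $\mu$
and its image $p_*\mu$ satisfy the assumptions, since $p(s)-p(u)$ splits into linear
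factors in $u$ and the arcsine law has locally bounded potential. Integrating the
difference of the two equations against $\mu$ gives $I(\mu)+I(p_*\mu)=0$. So $\mu=0$,
and (1) is proved.

To prove continuity, let $p_j\to p$. The corresponding measures $\omega_j$ are
supported on $p_j([-1,1])$. After passing to a subsequence they converge to some
$\omega$, and then $\V_{p_j}$ converges to the polynomial $\V\in\Vi^n$ of $\omega$. We
must show that $\V=\V_p$. If $p\equiv a$, then $\omega=\delta_a$ and we are done.

Otherwise, $F_j(x)$ and $f_j(s)$ are roots of the monic polynomials \eqref{monic}, with
$x=p_j(s)$ in the second case. The coefficients are locally bounded and Lipschitz,
uniformly in $j$. For a monic polynomial $P$ of degree $n$, each component of
$\{|P|\le\delta\}$ has diameter at most $2n\delta^{1/n}$. Hence $F_j$ and $f_j$ are
locally bounded and equicontinuous on the closed half-planes. Every limit pair satisfies
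the assumptions of Lemma~\ref{L:unique} for $p$. Passing to the limit in \eqref{gF}
gives $\V=\V_p$. The argument also shows that $z_\pm=f(\pm1)$ depend continuously
on $p$.

If $|a_k|\le K^k$ for all $k$, then by the moment-cumulant formula the $k$-th moment of
$\omega$ is at most $(4K)^k$ in modulus. So $|p|\le4K$ on $[-1,1]$. Thus
$p\mapsto\V_p$ is a proper continuous injection of $\mathcal M_n$ into $\RR^n$. With
\eqref{shift} this proves (2), and it shows that $\Vi^n$ is closed. By invariance of
domain, interior points correspond to interior points, which gives (3). \qed

\subsection{Proof of Theorem \ref{T:five}}\label{S:five}

By \eqref{shift} we only need to consider $\Vi$.

We first find all $\V_p$ with $p\in\mathcal M_5$ non-constant and $p'(1)=0$. Write
$p'(s)=(1-s)\ell(s)$, where $\deg\ell\le2$ and $\ell\ge0$ on $[-1,1]$. With the
normalization $p(\pm1)=\pm1$, these $p$ form a two-dimensional compact convex set. Its
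boundary consists of three arcs, given by $\ell(1)=0$, by $\ell(-1)=0$, and by
$\ell=\mathrm{const}\,(s-s_0)^2$ with $|s_0|\le1$.

Rescale $\V_p$ so that $z_+=1$, and put $r=-z_-$. The monic quintic $z^5g'(z)$ has no
term $z^4$. So by Lemma~\ref{L:exist},
\[
z^5g'(z)=(z-1)^2(z+r)Q(z),\qquad Q(z)=z^2-(r-2)z+q .
\]
Integration gives formula (A), up to the linear term. Therefore $p\mapsto(r,q)$ is
continuous and injective.

By Lemma~\ref{L:exist}, the three corners, where $\ell$ is proportional to $(1-s)^2$,
$1-s^2$ and $(1+s)^2$, have $Q=(z-1)^2$, $(z-1)(z+r)$ and $(z+r)^2$. They are mapped to
$(4,1)$, $(\frac32,-\frac32)$ and $(\frac23,\frac49)$. On the first arc $Q(1)=0$, that
is, $q=r-3$. On the second $Q(-r)=0$, that is, $q=2r(1-r)$.

Inside the third arc the zeros of $Q$ are non-real, so $q>0$, and $g$ takes a real
value $x_0$ at them. Thus $g-x_0=Q^2(z+c)/z^4$ with $c$ real. We have the identity
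\begin{equation}\label{typeB}
\frac{d}{dz}\,\frac{(z^2-2tz+q)^2(z+c)}{z^4}
=\frac{z^2-2tz+q}{z^5}\Bigl(z^3+2tz^2+(4tc-3q)z-4cq\Bigr).
\end{equation}
Here $2t=r-2$, and the cubic must equal $(z-1)^2(z+r)$. So $4tc-3q=1-2r$ and $-4cq=r$.
Eliminating $c$ gives \eqref{ellipse}. Hence the boundary of our convex set is mapped
onto $\partial\Delta$, and the set itself onto $\Delta$. In particular, all polynomials
of type (A) are in $\Vi$.

For type (B), identity \eqref{typeB} with $q=1$ shows that all finite critical values
of $g$ are real. So $W\in\Vi$ by Lemma~\ref{L:arc}. Sufficiency now follows from
\eqref{ops}.

Conversely, let $\V\in\Vi^5$. If $\deg\V\le2$, take $\lambda=0$. Otherwise subtract
$bm^2$, with the largest $b\ge0$ that keeps the polynomial in $\Vi^5$. This gives a
boundary point $\V_p$ with $p$ non-constant, so $p'(s_0)=0$ for some $s_0\in[-1,1]$.
If $s_0=1$ we get type (A), and $s_0=-1$ reduces to this case by $m\mapsto-m$. If
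$|s_0|<1$, then $g$ has a non-real critical point with a real critical value $x_0$.
After rescaling, this point has modulus $1$, and $g-x_0=(z^2-2tz+1)^2(z+c)/z^4$ with
$|t|<1$. The cubic in \eqref{typeB} vanishes at $z_-$ and $z_+$, so all its zeros are
real. This is type (B). \qed

\section{Variance functions and Dirichlet integrals}\label{S:energy}

In this section $\V=\V_p$ has degree $n\ge3$, and we put
\[
N=n-1,\qquad L=B-A,\qquad
\Lambda=\log|a_n|-N\log\frac{2N}e+\frac N2-\frac{a_2}N .
\]
With $t=2a_2/N^2$ we have
\begin{equation}\label{ratio}
\log\frac{|a_n|}{a_2^{n/2}}
=\log\Bigl[\frac1{2N}\Bigl(\frac{2\sqrt2}e\Bigr)^n\Bigr]+\Lambda+1
+\Bigl(\frac N2(t-1)-\frac n2\log t\Bigr).
\end{equation}
So our aim is to show that the extremal value of $\Lambda$ tends to $-1$.

\subsection{Extremal variance functions}

\begin{lemma}\label{L:extremal}
If $\V_p$ is a local maximum of $J=\log|a_n|-\frac n2\log a_2$ on $\Vi^n$, then all
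zeros of $p'$ lie in $[-1,1]$.
\end{lemma}

\begin{proof}
We use two variations, of Loewner and of Schiffer type. (For the action of slit maps on
real rational functions, compare \cite{ABKM}.)

Let $\gamma'$ be a short subarc of $\gamma$ starting at $z_+$. There is a conformal map
of $\HH$ onto $\HH\setminus\gamma'$ of the form $\psi(w)=w-\int(w-u)^{-1}\mu(du)$, with
$\mu$ a positive measure of mass $\tau>0$. As $\gamma'$ shrinks, $\tau\to0$ and the
support of $\mu$ tends to $z_+$. Put $w_0=\psi^{-1}(0)$ and
$\tilde g(z)=g(\psi(z+w_0))$. This function is real on $\RR\setminus\{0\}$, so by
reflection it is a Laurent polynomial of the same form as $g$. It is real on the
separating arc that comes from $\gamma\setminus\gamma'$. So it corresponds to an element
of $\Vi^n$, which is close to $\V$. Its coefficients are
\[
\tilde a_2=a_2-\tau,\qquad
\tilde a_n=a_n\psi'(w_0)^{-N}=a_n\bigl(1-N\tau/z_+^2+o(\tau)\bigr).
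\]
Since $J$ cannot increase, and the same argument applies at $z_-$, we get
\begin{equation}\label{ends}
z_\pm^2\le 2Na_2/n .
\end{equation}

Suppose that $p'$ has a zero outside $[-1,1]$. Then $g'(z_0)=0$ for some
$z_0\in D\setminus\{0\}$. Let $z_1,\dots,z_l$ be the zeros of $g'$ on $\Gamma$, with
orders $k_i$, so that $\sum k_i\le n$. Consider the real $\tilde g$ close to $g$, of the
same form, for which there are points $\tilde z_i$ close to $z_i$ with
\[
\tilde g(\tilde z_i)=g(z_i),\qquad \tilde g^{(j)}(\tilde z_i)=0\quad(1\le j\le k_i).
\]
The equation with $j=k_i$ determines $\tilde z_i$. The remaining equations have
differential $\dot g\mapsto(\dot g^{(j)}(z_i))_{0\le j<k_i}$. By Hermite interpolation
in the variable $1/z$, this is onto the space of conjugation-symmetric data. So these
$\tilde g$ form a manifold, whose tangent space at $g$ is the kernel of the
differential.

Every such $\tilde g$ corresponds to an element of $\Vi^n$. Indeed, near $z_i$ both
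$g-g(z_i)$ and $\tilde g-g(z_i)$ are $(k_i+1)$-th powers of local coordinates that are
close to each other. At the other points of $\Gamma$ we have $g'\ne0$. So there is an
analytic map $\varphi$ near $\Gamma$, close to the identity and commuting with
conjugation, such that $\tilde g\circ\varphi=g$. Then $\tilde g$ is real on the
separating arc $\varphi(\gamma)$.

For each $\lambda\in\CC$ the function
\[
\dot g(z)=g'(z)\Bigl(\frac{\lambda z}{z-z_0}+\frac{\bar\lambda z}{z-\bar z_0}\Bigr)
\]
is a tangent vector. It has $\dot a_2=2\Re(\lambda z_0)$ and
$\dot a_n=2Na_n\Re(\lambda/z_0)$. The derivative of $J$ must vanish for all $\lambda$,
which gives $z_0^2=2Na_2/n$. Then $z_0\in D\cap\RR=(z_-,z_+)$, contrary to
\eqref{ends}.
\end{proof}

\subsection{Energy inequalities}

A \emph{test function} is a continuous real function $U$ on
$\overline\HH\setminus\{0\}$ that belongs to $W^{1,2}$ on each half-annulus
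$\HH_{r,R}=\HH\cap\{r<|z|<R\}$. Put $T=|a_n|r^{-N}$, so that $|g|\sim T$ on $|z|=r$,
and define
\[
\E(U)=\liminf_{r\to0,\ R\to\infty}
\Bigl(\iint_{\HH_{r,R}}|\nabla U|^2-\frac\pi2R^2-\pi N\log T\Bigr).
\]

\begin{lemma}\label{L:energy}
Let $U$ and $\Psi$ be test functions.
\begin{enumerate}
\item Suppose that $U\le0$ on $\RR\setminus\{0\}$, $U=\Im g+o(1/|z|)$ at $\infty$, and
$U=-\log|g|+c+o(1)$ at $0$. Then $\E(U)\ge\pi N(\Lambda-2c)$.
\item Suppose that $\Psi(v)-\Psi(-v)\ge\pi N$ for $v>0$, $\Psi=\Re g+o(1/|z|)$ at
$\infty$, and $\Psi$ is bounded near $0$. Then $\E(\Psi)\ge-\pi N\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi=\Psi_0+iU_0$ be the primitive of $\sqrt{z^2-N^2}/z$ in $\HH$ such that
$\Phi(iy)=i\bigl(\sqrt{y^2+N^2}-N\operatorname{arsinh}(N/y)\bigr)$. Then
\[
\Phi=z+\frac{N^2}{2z}+O(z^{-3})\ \text{ at }\infty,\qquad
\Phi=iN\log\frac{ez}{2iN}+O(z^2)\ \text{ at }0 .
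\]
For real $v$ with $|v|\ge N$ we have $U_0=0$ and $\Phi'\ge0$. For $0<\pm v\le N$ we
have $\Psi_0=\pm\pi N/2$, and $U_0$ is even and increases with $|v|$.

(1) Let $\partial_{\mathbf n}$ be the outer normal derivative. By Green's formula,
\[
\iint_{\HH_{r,R}}|\nabla U|^2\ge\iint_{\HH_{r,R}}\nabla(2U-U_0)\cdot\nabla U_0
=\int_{\partial\HH_{r,R}}(2U-U_0)\,\partial_{\mathbf n}U_0 .
\]
On the real axis the integrand vanishes for $|v|<N$ and is nonnegative for $|v|>N$. Up
to $o(1)$, the large and the small semicircle contribute
\[
\frac\pi2R^2+\pi\Bigl(\frac{N^2}2-a_2\Bigr)\quad\text{and}\quad
\pi N\Bigl(\log T+\log|a_n|-2c-N\log\frac{2N}e\Bigr).
\]
Adding these proves (1).

(2) Use the same inequality for $\Psi$ and $\Psi_0$. The large semicircle contributes
$\frac\pi2R^2+\pi(a_2-N^2/2)+o(1)$, and the small one $o(1)$. The real axis contributes
\[
\int_r^N\bigl(2\Psi(v)-2\Psi(-v)-\pi N\bigr)\,dU_0(v)\ge-\pi NU_0(r)
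=\pi N^2\log\frac{2N}{er}+o(1).
\]
The sum is at least $\frac\pi2R^2+\pi N\log T-\pi N\Lambda+o(1)$.
\end{proof}

Dirichlet integrals are conformally invariant, so we may compute them in the coordinate
$x=u+iy=g(z)$. In this coordinate $\Omega=F(\HH)$ is the upper half-plane. By the area
formula,
\begin{equation}\label{area}
\text{the area of }g(\Omega\cap\{|z|<R\})\text{ is }\tfrac\pi2R^2+o(1).
\end{equation}
Our first application bounds the length of the support.

\begin{lemma}\label{L:length}
For $0<\eps<1/2$ there is a constant $K_\eps$, independent of $n$ and $\V$, such that
\[
\bigl((1-\eps)L-\pi N\bigr)_+^2\le K_\eps\,N\log N\,(\log L-\Lambda).
\]
\end{lemma}

\begin{proof}
Parametrize $D\cap\HH$ by $z=f(\cos(\theta+i\tau))$, with $0<\theta<\pi$ and $\tau>0$.
Write $h(\theta)=p(\cos\theta)=\sum_{k\le N}h_k\cos k\theta$. Let $U=y$ on $\Omega$ and
$U=-N\tau$ on $D\cap\HH$. Then $U$ satisfies the assumptions of
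Lemma~\ref{L:energy}(1) with $c=\log(|h_N|/2)\le\log L$. By \eqref{area},
$\E(U)=-\pi Nc$.

Let $\phi(u)=\min\{1,(u-A)/(\eps L),(B-u)/(\eps L)\}_+$, and expand
$\phi(h(\theta))=\sum b_k\sin k\theta$ on $[0,\pi]$. Define
\[
Z=\phi(u)(1-y/L)_+\ \text{ on }\Omega,\qquad
Z=\sum b_ke^{-k\tau}\sin k\theta\ \text{ on }D\cap\HH .
\]
The function $Z$ is continuous and vanishes on $\RR$. Since $\phi\circ h$ has total
variation $2$, we have $|b_k|\le4/(\pi k)$. Bernstein's inequality $|h'|\le NL/2$ gives
$\frac\pi2\sum k^2b_k^2\le N/\eps$. Using the first bound for $k\le N$ and the second
for $k>N$, we get
\[
\iint|\nabla Z|^2\le1+\frac2\eps+\frac\pi2\sum kb_k^2\le K'_\eps\log N .
\]
Also
\[
\iint\nabla U\cdot\nabla Z=-\int\phi\,du+N\int_0^\pi\phi(h(\theta))\,d\theta
\le-(1-\eps)L+\pi N .
\]
So for $\delta\ge0$, Lemma~\ref{L:energy}(1) applied to $U+\delta Z$ gives
\[
2\delta\bigl((1-\eps)L-\pi N\bigr)-\delta^2K'_\eps\log N\le\pi N(c-\Lambda).
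\]
It remains to maximize over $\delta$.
\end{proof}

\subsection{Comparison with a periodic model}

Assume now that all zeros of $p'$ lie in $[-1,1]$. Then
\begin{equation}\label{pform}
p'(s)=\mathrm{const}\,(1+s)^{\epsilon_-}(1-s)^{\epsilon_+}\prod_{j=1}^M(s-s_j)^2,
\end{equation}
where $\epsilon_\pm\in\{0,1\}$ and $-1=s_0\le s_1\le\dots\le s_{M+1}=1$. Put
$u_j=p(s_j)$ and $\alpha_\pm=\pi/2+\pi\epsilon_\pm$. Counting degrees gives
\begin{equation}\label{angles}
2\pi M+\alpha_-+\alpha_+=\pi N .
\end{equation}

\begin{proposition}\label{P:model}
There is an absolute constant $K$ such that \eqref{pform} implies
\[
\Lambda\le-2+\frac{L}{\pi N}+\frac KN .
\]
If in addition $u_{j+1}-u_j=2\pi$ for $0\le j\le M$, then $\Lambda\ge-1-K/N$.
\end{proposition}

The proof transplants a function from a symmetric Riemann surface to a non-symmetric
one. This idea is due to Dubinin \cite{Dub}, who used it for critical values of
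polynomials.

\begin{proof}
\emph{Step 1. The surface of $g$.}
The set $p^{-1}(\RR)$ cuts the lower half-plane into regions, which $p$ maps
conformally onto half-planes. No region is bounded and $p$ has no non-real critical
points. So the cuts are disjoint arcs that run to $\infty$, with $k$ of them starting at
a zero of $p'$ of order $k$. The region adjacent to $(s_j,s_{j+1})$ is mapped onto the
lower half-plane. Remove from it the preimage of the vertical half-strip below
$(u_j,u_{j+1})$. After doing this for all $j$, we are left with sectors at the points
$s_j$, whose angles are given by the local degrees of $p$.

Thus, in the coordinate $x=g(z)$, the half-plane $\HH$ consists of:
\begin{itemize}
\item the \emph{band} $A\le u\le B$, $y\in\RR$, slit along the rays $u_j+\ell$, where
$\ell=-i[0,\infty)$;
\item the two \emph{quadrants} $\{u<A,\ y>0\}$ and $\{u>B,\ y>0\}$;
\item the \emph{slit planes} $\CC\setminus(u_j+\ell)$, $1\le j\le M$, glued crosswise
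into the slits, and consecutively when several $u_j$ coincide;
\item two \emph{end sectors} of angles $\alpha_-$ and $\alpha_+$, with vertices $A$ and
$B$, attached along $A+\ell$ and $B+\ell$.
\end{itemize}
The free sides of the end sectors and of the quadrants form the real $z$-axis.

\emph{Step 2. The model.}
Consider $G(\zeta)=\zeta+i(e^{i\zeta}-1)$, where $\zeta=\xi+i\eta$ and $|\xi|\le\pi$.
Its only critical point is $0$. It maps the lines $\xi=\pm\pi$ monotonically onto the
lines $u=\pm\pi$, and each half of the curve $e^\eta=(\sin\xi)/\xi$ monotonically onto
$\ell$. By the argument principle, it maps the part of the strip above this curve
conformally onto $\{|u|<\pi\}\setminus\ell$, and the part below onto
$\CC\setminus\ell$. Let $\zeta_1$ and $\zeta_2$ be the inverse maps.

As $y\to+\infty$ we have $\zeta_1=x+i+O(e^{-y})$ and $\zeta_1'=1+O(e^{-y})$. At all
the other infinite ends, the identity $G'=i(G-\zeta)$ gives
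\begin{equation}\label{zeta}
\Im\zeta_k=-\log|x|+o(1),\qquad \zeta_k'=-i/x+O(|x|^{-2}\log|x|).
\end{equation}
Near $0$ we have $\zeta_k'=O(|x|^{-1/2})$. At the point $-i\varrho$ of $\ell$, both
maps have the boundary values $\pm\chi(\varrho)+i\psi(\varrho)$, where $0\le\chi<\pi$
and $\psi\le0$. By \eqref{zeta}, as $\varrho\to\infty$,
\begin{equation}\label{chipsi}
\psi'+\frac1\varrho=O\Bigl(\frac{\log\varrho}{\varrho^2}\Bigr),\qquad
\chi'=O\Bigl(\frac{\log\varrho}{\varrho^2}\Bigr),\qquad
\pi-\chi=O\Bigl(\frac{\log\varrho}{\varrho}\Bigr).
\end{equation}

For $0<u\le\pi$ put $w(u)=\int_\RR\bigl(|\zeta_1'(u+iy)|^2-1_{y>0}\bigr)dy$. Along a
vertical line,
\[
\Re\int_{-\infty}^Y\zeta_1'^{\,2}\,dy=\Im\int\frac{d\zeta}{1-e^{i\zeta}}
=\Bigl[\log|e^{-i\zeta_1}-1|\Bigr]_{y=-\infty}^{y=Y}=Y+1+o(1).
\]
Hence $w\ge1$. Also $w(\pi)=1$, because $\zeta_1'$ is real on $u=\pi$. Define the
finite constants
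\[
E_1=\int_0^\pi(w(u)-1)\,du,\qquad
E_2=\lim_{T\to\infty}\Bigl(\iint_{|x|<T}|\zeta_2'|^2-2\pi\log T\Bigr).
\]
The rectangle $|\xi|<\pi$, $-\log T<\eta<Y+1$ has area $2\pi(Y+1+\log T)$. Computed in
the coordinate $x$, this area is $2\pi(Y+1)+2E_1+2\pi\log T+E_2+o(1)$. Therefore
\begin{equation}\label{cancel}
2E_1+E_2=0 .
\end{equation}

\emph{Step 3. The upper bound.}
Let $d(u)=\min\{\pi,\min_j|u-u_j|\}$. Fix $d_0\in(0,\pi)$ such that $\Im\zeta_1\le1$ on
$[0,d_0]$. Define
\[
U=\begin{cases}
\Im\zeta_1(d(u)+iy)-1&\text{on the band},\\
y+\bigl(\Im\zeta_1(d(u)+iy)-1-y\bigr)\bigl(1-d(u)/d_0\bigr)_+&\text{on the quadrants},\\
\Im\zeta_2(x-u_j)-1&\text{on the $j$-th slit plane},\\
\psi(\varrho)-1&\text{on the end sectors},
\end{cases}
\]
where $\varrho$ is the distance to the vertex. The pieces agree on their common
boundaries, and $U$ satisfies the assumptions of Lemma~\ref{L:energy}(1) with $c=-1$.

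We add up the energy. Below, $O(1)$ is bounded by an absolute constant. By
\eqref{area}, the band and the quadrants give
\[
\frac\pi2R^2+\int_A^Bw(d(u))\,du+O(1)\le\frac\pi2R^2+L+2(M+1)E_1+O(1).
\]
The inequality holds because $w\ge1=w(\pi)$, and it is an equality if all gaps are
$2\pi$. Each slit plane gives $2\pi\log T+E_2+o(1)$. By \eqref{chipsi}, the end sectors
give $\alpha_\pm\log T+O(1)$. Using \eqref{angles} and \eqref{cancel} we get
$\E(U)\le L+O(1)$. So $\pi N(\Lambda+2)\le L+O(1)$.

\emph{Step 4. The lower bound.}
Let all gaps be $2\pi$, so that $L=2\pi(M+1)=\pi N+O(1)$. Define
\[
\Psi_1=\begin{cases}
u_j+\Re\zeta_1(x-u_j)&\text{on the part $|u-u_j|\le\pi$ of the band},\\
u&\text{on the quadrants},\\
u_j+\Re\zeta_2(x-u_j)&\text{on the $j$-th slit plane}.
\end{cases}
\]
On the end sector at $B$ use polar coordinates $(\varrho,\vartheta)$, with
$\vartheta=0$ on the side attached to the band, and put
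\[
\Psi_1=B-\chi(\varrho)
+\frac{\vartheta}{\alpha_+}\bigl(\chi(\varrho)+(\alpha_+-\pi)\min\{\varrho,1\}\bigr).
\]
On the end sector at $A$ define $A-\Psi_1$ by the formula just given for $\Psi_1-B$,
with $\alpha_-$ in place of $\alpha_+$. Then $\Psi_1$ is continuous. Finally let
\[
\Psi=\Psi_1+(2-\varrho_+)_+-(2-\varrho_-)_+,
\]
where $\varrho_\pm$ is the distance to $z_\pm$ in the metric $|dx|$.

Since $|\alpha_\pm-\pi|<2$, we have $\Psi\ge B+\alpha_+-\pi$ on the positive $z$-axis
and $\Psi\le A-\alpha_-+\pi$ on the negative one. By \eqref{angles} these bounds differ
by $\pi N$, so Lemma~\ref{L:energy}(2) applies. On the band and the slit planes,
$|\nabla\Psi_1|=|\nabla U|$. By \eqref{chipsi}, the end sectors again give
$\alpha_\pm\log T+O(1)$. Passing from $\Psi_1$ to $\Psi$ changes the energy by $O(1)$.
Thus $-\pi N\Lambda\le\E(\Psi)\le L+O(1)=\pi N+O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

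If $a_2=0$, then $\omega$ is a point mass and $a_n=0$. Otherwise the ratio
$a_n/a_2^{n/2}$ is unchanged when $p$ is replaced by $\lambda p+a$ with $\lambda>0$. By
Theorem~\ref{T:class} it is a continuous function on the compact convex set
$\{p\in\mathcal M_n:p(\pm1)=\pm1\}$. By \eqref{pdef} it has the sign of the coefficient
of $s^N$ in $p$. So its range is an interval $[-C_n^-,C_n^+]$ with $C_n^\pm>0$.

For the lower bound in \eqref{asym}, let $n$ be large. Choose $\epsilon_+$ so that
$(-1)^{\epsilon_+}$ is the required sign, and then $\epsilon_-$ and $M$ so that
\eqref{angles} holds. Normalize \eqref{pform} by $p(\pm1)=\pm1$. Then
$(s_j)\mapsto(u_j)$ is a continuous map of the simplex
$\{-1\le s_1\le\dots\le s_M\le1\}$ to itself that maps each face into itself. Such a
map is onto. So we can make the $u_j$ equally spaced, and after rescaling the gaps are
$2\pi$. Proposition~\ref{P:model} gives $\Lambda\ge-1-K/N$. The last term of
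\eqref{ratio} is smallest at $t=n/N$, where it is at least $-1/(2N)$. Hence
\begin{equation}\label{lower}
C_n^\pm\ge\frac{1-O(1/n)}{2n}\Bigl(\frac{2\sqrt2}e\Bigr)^n .
\end{equation}

For the upper bound, take $\V_p$ that attains $C_n^\pm$, scaled so that $t=1$. By
\eqref{ratio} and \eqref{lower}, $\Lambda\ge-2$ for large $n$. Lemma~\ref{L:length}
then gives $\limsup L/N\le\pi/(1-\eps)$ for every $\eps$, so $L\le\pi N(1+o(1))$. By
Lemma~\ref{L:extremal}, $p'$ has the form \eqref{pform}. So Proposition~\ref{P:model}
gives $\Lambda\le-1+o(1)$, and \eqref{asym} follows from \eqref{ratio}. The statement
about $\mathcal V$ follows from \eqref{shift}. \qed

\section{Additional results and comments}\label{S:more}

\subsection{Sparse examples}

Let $\mathsf U_k$ be the Chebyshev polynomials of the second kind.

\begin{proposition}\label{P:sparse}
Let $n\ge3$ and $b>0$. Then $1+am+bm^2+cm^n\in\Vi$ if and only if
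\[
\max_{-1\le t\le1}\bigl(-c\,\mathsf U_{n-2}(t)\bigr)\le2(n-2)^{(n-2)/2}(b/n)^{n/2}.
\]
\end{proposition}

\begin{proof}
We may assume $c\ne0$. At $z=e^{i\theta}/\varrho\in\HH$, the condition $\Im g\le0$
reads
\[
-c\,\mathsf U_{n-2}(\cos\theta)\le(b\varrho^2-1)\varrho^{-n}.
\]
The right side is largest when $\varrho^2=n/((n-2)b)$, where it equals the stated
bound. A separating arc meets every ray in $\HH$ from the origin, which gives
necessity. For sufficiency, apply Lemma~\ref{L:arc} to the semicircle with this
$\varrho$.
\end{proof}

For these polynomials $|c|=O(n^{-2})\,b^{n/2}$. So the exponential growth in
\eqref{asym} requires the intermediate coefficients.

\subsection{Rational variance functions}

M{\l}otkowski \cite{Ml} asked which rational functions are free $R$-transforms, and
gave a sufficient condition. Equivalently, one asks for the rational functions in $\Vi$.
Welding parametrizes these too.

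\begin{proposition}\label{P:rational}
The rational functions $\V\in\Vi$ correspond bijectively to the lists
$(a;p_1,\dots,p_k)$, $k\ge0$, of the following kind. The number $a=\V'(0)$ is real.
Each $p_j$ is a real rational function, finite and strictly increasing on $[-1,1]$,
taken up to the substitutions $s\mapsto(s+c)/(1+cs)$ with $-1<c<1$. Finally,
$p_j(1)\le p_{j+1}(-1)$. The degree of $\V(m)/m$ is $1+\sum\deg p_j$.
\end{proposition}

\begin{proof}
Criterion \eqref{gF} holds for rational $\V$ as well. Let $\V\in\Vi$. As in
Lemma~\ref{L:arc}, the algebraic function $F$ extends to a continuous injection of
$\overline\HH$, and $F(\RR)\setminus\RR$ consists of arcs that are not nested. Each
arc, with its mirror image, bounds a domain $D_j$ that contains a pole of $g$. So there
are finitely many arcs. Choose conformal maps $f_j:\Sph\setminus[-1,1]\to D_j$ that
commute with conjugation and have $f_j(-1)<f_j(1)$. They are unique up to the stated
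substitutions. As for \eqref{pdef}, the functions $p_j=g\circ f_j$ are meromorphic on
the sphere and satisfy \eqref{weld}. The intervals $p_j((-1,1))$ are the components of
$\{x\in\RR:\Im F(x)>0\}$.

Conversely, given a list, glue one half-sphere for each $p_j$ to the upper half of the
$x$-sphere as in Lemma~\ref{L:exist}, and double the resulting disk. At each seam
point, including a common endpoint of two intervals, the total angle is a multiple of
$2\pi$. So a root of $\Pi-x_0$, with $x_0$ the value of $\Pi$ there, is a chart. The
symmetric uniformizing map with $z/x\to1$ is unique up to a real translation, and the
value of $a$ fixes the translation. It sends the upper $x$-half-plane into $\HH$. So
$g=\Pi\circ z^{-1}$ satisfies \eqref{gF}, and it has the stated degree.

The two constructions are inverse to each other, because a homeomorphism of the sphere
that is conformal off finitely many analytic arcs is a M\"obius map.
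\end{proof}

\begin{remark}
In particular, replacing $g(z)$ by $g(z+1)$ preserves $\Vi$. For
$\V(m)=1+Cm/(1-m)^2$ with $C>0$, this gives the cubic $1+(1+C)m+2Cm^2+Cm^3$. By
\eqref{cubic}, $(Ck)_{k\ge1}$ is a sequence of free cumulants if and only if
$C\ge27/8$. Sufficiency was proved, and necessity conjectured, in \cite{Ml}.
\end{remark}

\subsection{What remains open}

For $n\ge6$ our description of $\Vi^n$ is a parametrization. We have not converted it
into closed formulas like those of Theorem~\ref{T:five}. For $n\ge5$ we also do not
give a closed formula for $C_n^\pm$. Lemma~\ref{L:extremal} reduces its computation to
the family \eqref{pform}.

\end{document}
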